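# Markov Chain Monte Carlo for Breaking Substitution Ciphers: the Temperature Window for Fast Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard example of Markov Chain Monte Carlo (MCMC) is the Metropolis chain that breaks a substitution cipher by swapping two letters at a time. Bounding its running time has been an open problem. We give upper and lower bounds for a random bigram language on about $m$ letters, whose letter frequencies follow a Zipf–Mandelbrot law with exponent $\gamma\in(1/2,1)$, and a text of length $n\ge m^2$. Let the likelihood be raised to a fixed power $\theta$, the inverse temperature. If $Cm\ln m\le\theta n\le m^{2-\gamma-\varepsilon}$, the true key has stationary probability $1-o(1)$ and the relaxation time is $\Theta(m^2)$. At the lower end of this window, the key is found from every initial guess in $O(m^3\ln m)$ steps. The lower end is sharp up to a constant factor. For two-valued bigram preferences and a polylogarithmic Mandelbrot offset, the exponent $2-\gamma$ is also sharp: the likelihood has a strict local maximum that decodes every letter wrongly. In that model the untempered chain has mixing time at least $\exp(nm^{\gamma-2-o(1)})$.

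## I. Introduction

Recovering a message from a substitution cipher is among the oldest problems of statistical inference. The usual approach models the language as a Markov chain on letters and scores each candidate key by the likelihood of the decoded text. Maximizing this score is a quadratic assignment problem, which is NP-hard in the worst case [1]. In practice a simple method often succeeds: propose to swap two letters of the key, and accept by the Metropolis rule. Diaconis opens his survey of MCMC [2] with this algorithm, due to Coram and Beineke, and points out that no useful bound on its running time is known.

Later work has been mainly experimental. Connor [3] implemented the method and discussed its convergence in terms of random walks on groups. Chen and Rosenthal [4] raised the score to a power and tuned that power by simulation. Sharp rates for Metropolis chains on permutations are known for targets with algebraic structure [5], [6], which a bigram likelihood lacks. We know of no earlier polynomial upper bound, or superpolynomial lower bound, for the deciphering chain on a random language with a growing alphabet.

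The temperature has to meet two requirements. It must be low enough for the key to carry stationary mass, and high enough for the chain to leave local maxima. Hassibi et al. [7] studied this balance for integer least squares, and showed that local optima force the temperature to grow with the signal strength. In deciphering, the signal strength is the length of the text.

We locate both ends of the useful temperature range. First, we prove that a fixed inverse temperature $\theta$ with $Cm\ln m\le\theta n\le m^{2-\gamma-\varepsilon}$ gives polynomial mixing from every start (Theorem V.5). A wrong key can be locally stable only if many rare letters are arranged in its favor, and at these temperatures such an arrangement dissolves quickly. Second, we construct local maxima that trap the chain once $\theta n\ge m^{2-\gamma+\varepsilon}$ (Theorem VI.2). This range includes the original algorithm, for which $\theta=1$.

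The results are asymptotic statements about a random language, and do not give a numerical bound for English. The slow-mixing theorem concerns the worst initial state. We do not analyze the untempered chain from a random start, or exponents outside $(1/2,1)$.

Sections II and III describe the model and the decoder. Section IV treats the stationary probability of the key. Section V proves fast mixing, Section VI exhibits the local maxima, and Section VII summarizes the choice of temperature. Technical lemmas are proved in the Appendix.

## II. System Model

Fix $\gamma\in(1/2,1)$. The alphabet is $\mathcal A=\{a_0,a_0+1,\dots,m\}$, where $a_0\ge1$ is at most a fixed power of $\ln m$. Letter $a$ has weight
$$w_a=w_1a^{-\gamma},\qquad \sum_{a\in\mathcal A}w_a=1 .$$
Here $w_1$ is the normalizing constant, and we write $w_t=w_1t^{-\gamma}$ for real $t$ as well. The case $a_0=1$ is Zipf's law, and $a_0>1$ is Mandelbrot's refinement.

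The bigram preferences $\xi_{ab}$, $a,b\in\mathcal A$, are i.i.d. with a fixed nonconstant law of mean $1$, supported in an interval $[1/K,K]$. The language has transition matrix
$$M(a,b)=\frac{w_b\xi_{ab}}{r_a},\qquad r_a=\sum_bw_b\xi_{ab}.$$
The plaintext $X_0,\dots,X_n$ is a Markov chain with this matrix and any fixed first letter. We assume $n\ge m^2$ throughout.

The decoder knows $M$ and sees the plaintext after an unknown permutation of the letters. Composing a candidate decoding with that permutation gives a permutation $f$ of $\mathcal A$, with score
$$L(f)=\sum_{i=1}^n\ln M\big(f(X_{i-1}),f(X_i)\big).$$
The true key corresponds to $f=\mathrm{id}$.

We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ for $x=\Theta(y)$. The symbol $\Lambda$ denotes a fixed power of $\ln m$ that may change from line to line. "With high probability" (w.h.p.) refers to the language and the text as $m\to\infty$. Set
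$$\ell_{ab}=\ln\xi_{ab}-\mathbb E\ln\xi_{ab},\qquad I=\mathbb E[\xi_{ab}\ell_{ab}]>0,\qquad \rho=\|w\|_2\sqrt{\ln m}.$$
We have $w_1\asymp m^{\gamma-1}$, $w_m\asymp1/m$ and $\|w\|_2\asymp w_1a_0^{1/2-\gamma}$. For $t\ge1$,
$$\sum_{a\le t}w_a\lesssim tw_t,\qquad \sum_{a>t}w_a\sqrt{t/a}\lesssim tw_t,\qquad \sum_{a>t}w_a^i\lesssim tw_t^i\quad(i=2,4).\tag{1}$$
The first bound also holds for the sum of the $\lceil t\rceil$ largest weights.

## III. MCMC Decoder

### A. The Metropolis chain

Fix $\theta>0$ and put $B=\theta n$. From the state $f$, the decoder picks two distinct letters $a,b$ uniformly and forms the *neighbor* $f'$ by swapping $f(a)$ and $f(b)$. It moves to $f'$ with probability $\min\{1,\exp(B\Delta)\}$, where
$$\Delta=\frac{L(f')-L(f)}{n}.$$
The chain is reversible with respect to $\pi(f)\propto\exp(\theta L(f))$.

### B. Mixing time

The mixing time $t_{mix}$ is the first time at which the chain is within total variation distance $1/4$ of $\pi$ from every start. The relaxation time is $1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue. Define
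$$\mathcal E(\varphi)=\sum_{\{f,f'\}}\min\{\pi(f),\pi(f')\}\,\big(\varphi(f)-\varphi(f')\big)^2,$$
where the sum runs over pairs of neighbors. The Dirichlet form of the chain is $\mathcal E/\binom{|\mathcal A|}2$.

### C. Effect of one swap

Let $N_{ab}$ count the occurrences of the bigram $ab$ in the plaintext, and let $N_a=\sum_bN_{ab}$.

**Lemma III.1 (Letter counts).** *Put $y_a=N_a/(nw_ar_a)$. W.h.p. $r_a=1+O(\rho)$ and $y_a=1+O(\rho)$ for all $a$, and $\sum_aw_a|y_a-1|=o(\rho)$.*

*Proof.* See Appendix A. ∎

Let $q(f)=\sum_{a:f(a)=a}w_a$ be the weight of the correctly decoded letters. The next lemma splits $\Delta$ into a frequency term, a signal term proportional to $q(f)$, and noise.

**Lemma III.2 (Swap formula).** *There are random $\mathcal A\times\mathcal A$ matrices $T^{b,d}$, for $b,d\in\mathcal A$, with entries bounded by $\Lambda$, such that the following holds w.h.p. Put*
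$$Z(f)=\sum_bw_bT^{b,f(b)},\qquad z_c(f)=\max_a|Z_{ac}(f)|.$$

*(i) For every $f$ and every swap of $c=f(a)$ with $d=f(b)$,*
$$\Big|\Delta-\gamma(w_a-w_b)\ln\frac cd-2Iq(f)\big(q(f')-q(f)\big)\Big|\le(w_a+w_b)\big(z_c(f)+z_d(f)+\Lambda w_1\big).\tag{2}$$

*(ii) $z_c(\mathrm{id})\le\Lambda w_1$ for all $c$.*

*(iii) Fix in advance a partition of $\mathcal A$ into blocks $J$, and let $T^{b,J}=|J|^{-1}\sum_{d\in J}T^{b,d}$. For any reals $x_{b,J}$, set $R=\sum_{b,J}x_{b,J}T^{b,J}$ and $\nu_J=|J|^{-1/2}\sum_b|x_{b,J}|$. Then there is a vector $\beta\ge0$ with*
$$\|\beta\|_2\le\Lambda\|\nu\|_1,\qquad \max_a|R_{ac}|\le\beta_c+\Lambda\|\nu\|_2\quad\text{for all }c.$$

*Proof.* See Appendix B. ∎

## IV. Stationary Probability of the Key

We first rule out temperatures that are too high.

**Lemma IV.1.** *There is $c_0>0$ such that, if $B\le c_0m\ln m$, then w.h.p. $\pi(\mathrm{id})\le\exp(-m^{1/3})$.*

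*Proof.* Choose $\lfloor m/5\rfloor$ disjoint pairs of letters in $(m/2,m]$. By Lemma III.1, swapping any $i$ of these pairs affects $O(in/m)$ terms of $L$. Each such term changes by $O(1)$. Hence
$$1/\pi(\mathrm{id})\ge\big(1+\exp(-CB/m)\big)^{\lfloor m/5\rfloor}$$
for a constant $C$. Take $c_0=1/(2C)$. ∎

## V. Mixing Time at Intermediate Temperatures

In this section $\varepsilon>0$ is fixed and
$$C_0m\ln m\le B\le m^{2-\gamma-\varepsilon},\tag{3}$$
where the constant $C_0\ge1$ is chosen below. We work on the events of Lemmas III.1 and III.2. Part (iii) is used for the partition into singletons and for the deterministic partition of Section V-C.

### A. Parameters

Define
$$H=(Bw_1)^{1/(1+\gamma)},\qquad h(Q)=\min\{m,(Bw_1Q)^{1/\gamma}\},\qquad \mu(Q)=w_1\max\{H,h(Q)\}^{1-\gamma}.$$
Thus $Bw_H=H$, and $BQw_{h(Q)}=1$ when $h(Q)<m$. Roughly speaking, the letters up to $h(Q)$ are those that respond to a signal of strength $Q$.

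**Lemma V.1.** *There are a constant $\delta>0$ and an integer $k$ with $m^\delta\le k\le m^{1/6}$ such that $q_0=w_1k^{1-\gamma}/2$ satisfies*
$$q_0\ge m^\delta w_1,\qquad k^2\mu(q_0)\le m^{-\delta},\tag{4}$$
*and, for all $Q\in[q_0,2]$,*
$$\mu(Q)^2\le m^{-\delta}Q^2h(Q),\qquad Q\lesssim w_1h(Q)^{1-\gamma}\le\mu(Q).\tag{5}$$

*Proof.* See Appendix C. ∎

**Definition V.2.** Let $Q(f)$ be the least number of the form $2^iq_0$, $i\ge0$, that is at least $q(f)$. With $Q=Q(f)$ and $\tau=m^{-\delta/4}Q$, call $f$ *quiet* if
$$\sum_c\big(z_c(f)-\tau\big)_+^2\le m^{\delta/4}\mu(Q)^2 .$$

### B. Quiet states can be improved

The most frequent letters are identified by their frequencies. They then act as seeds for the others, as in percolation graph matching [8]. The difficulty is that the frequency term can oppose a correcting swap.

**Lemma V.3.** *If $C_0$ is large enough, every quiet $f\ne\mathrm{id}$ has a neighbor $f'$ with $\pi(f')\ge m^3\pi(f)$.*

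*Proof.* Let $f$ be quiet, and suppose that every swap has $\Delta<\eta:=3\ln m/B$. We show that $f=\mathrm{id}$. Write $q=q(f)$. To *correct* a nonfixed letter $a$ means to swap the images of $a$ and $b=f^{-1}(a)$. This increases $q$ by at least $w_a$.

*Step 1: $q\ge q_0$.* Suppose not, so that $Q=q_0$. By quietness, (4) and (5), we have $z_c+\Lambda w_1=o(k^{-2})$ for all $c$. Since $\sum_{a\le k}w_a\ge q_0$, the least nonfixed letter $a$ is at most $k$. Both $f(a)$ and $f^{-1}(a)$ exceed $a$. By (2), correcting $a$ gives $\Delta\gtrsim w_a/a^2\ge w_k/k^2$. But $Bw_k/k^2\gtrsim m^{\gamma-1/2}$, which contradicts $\Delta<\eta$.

*Step 2: $q\ge c_1$, for a constant $c_1>0$ independent of $C_0$.* By Step 1, $Q\le2q$. Fix a small constant $\zeta\in(0,I)$ and put
$$h=\Big\lfloor\min\Big\{\frac m2,\Big(\frac{\zeta Bw_1q}{6\ln m}\Big)^{1/\gamma}\Big\}\Big\rfloor .$$
Then $\eta\le\zeta qw_{2h}$ and $h\ge h(Q)/\Lambda$. Also $h\gtrsim mq^{1/\gamma}\ge m^{\Omega(1)}$. Since $\tau=o(q)$, quietness and (5) give
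$$\sum_{c:\,z_c>\zeta q}z_c^2=o(q^2h).\tag{6}$$

Let $F$ be the number of fixed letters in the window $[h,2h]$. We will show that $F\gtrsim h$. Let $\bar a$ be the point of the window nearest to $a$, and set
$$\lambda_a=\zeta q+z_{f(a)}+Iq\,\mathbf 1\{f(a)=a\},\qquad s_a=8h\sqrt{\lambda_a},\qquad s_0=8h\sqrt{2\zeta q}.$$

Suppose that $\bar b-\bar a\ge t$ and $\overline{f(a)}-\overline{f(b)}\ge t$ for some $t>0$. Then $a<2h$, and the frequency term for swapping $a,b$ is at least $\gamma^2w_a(t/2h)^2$. By (2) and $\Delta<\eta$, that term is at most $2w_a(\lambda_a+\lambda_b)$. Therefore
$$t\le\max\{s_a,s_b\}.\tag{7}$$

Put $D_a=|\overline{f(a)}-\bar a|$, and call $a$ *long* if $D_a>4\max\{s_a,s_0\}$. Let $a$ be long and $t=\lceil D_a/4\rceil$. If $f(a)>a$, call $b$ a *partner* of $a$ when
$$b\ge\bar a+t,\qquad f(b)\le\overline{f(a)}-t .$$
One of the letters below $\bar a+t$ is $a$ itself, and its image exceeds $\overline{f(a)}-t$. Counting preimages therefore gives at least $D_a-2t+2\ge D_a/2$ partners. If $f(a)<a$, use the mirror-image definition, which gives the same count.

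By (7), each partner satisfies $s_b\ge t>s_0$. A fixed partner lies in the window. Thus all partners belong to
$$\mathcal S=\{b:z_{f(b)}>\zeta q\}\cup\{b\in[h,2h]:f(b)=b\}.$$

Next we count the long letters $a$ that have a given partner $b$. For each of them $D_a\le4s_b$, and the interval between $\bar a$ and $\overline{f(a)}$ meets the corresponding interval of $b$. So at most $2(D_b+8s_b+1)$ of them have $a$ or $f(a)$ in the window. Any other has $D_a=h$, with one of $a,f(a)$ below $h$, and there are then at most $2h\le8s_b$ of these. Since $s_b\ge1$, the total is $O(D_b+s_b)$.

Let $\Sigma=\sum_{a\text{ long}}D_a^2$ and $\Sigma'=\sum_{b\in\mathcal S}s_b^2$. A letter $b\in\mathcal S$ that is not long has $D_b\le4s_b$. Double counting and Cauchy–Schwarz give
$$\Sigma\le2\sum_{a\text{ long}}\ \sum_{b\text{ partner of }a}D_a\lesssim\sum_{b\in\mathcal S}s_b(D_b+s_b)\lesssim\sqrt{\Sigma\Sigma'}+\Sigma'.$$
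Hence $\Sigma\lesssim\Sigma'$. By (6), $\Sigma'\lesssim h^2q(F+o(h))$ and $|\mathcal S|\le F+o(h)$. So there are $O((F+o(h))/\zeta)$ long letters.

Suppose that $F/h$ is below a small enough constant. Then some $a\in[5h/4,7h/4]$ is such that neither $a$ nor $f^{-1}(a)$ is long or in $\mathcal S$. For small $\zeta$ we have $4s_0<h/4$, so $f(a)$ and $f^{-1}(a)$ are within $4s_0$ of $a$. By (2), correcting $a$ gives
$$\Delta\ge\big(2I-O(\zeta)\big)qw_{2h}>\eta,$$
a contradiction.

Thus $F\gtrsim h$, and
$$q\ge Fw_{2h}\gtrsim(h/m)^{1-\gamma}\gtrsim q^{(1-\gamma)/\gamma}.$$
Since $(1-\gamma)/\gamma<1$, this gives $q\ge c_1$.

*Step 3: at most $\Lambda$ letters are nonfixed.* Choose $C_0$ so that $\eta\le\zeta c_1w_m$. Let $\mathcal X=\{c:z_c>\zeta q\}$. Lemma III.2(iii), applied to $Z(f)$, gives $|\mathcal X|\le\Lambda$.

Let $a$ be nonfixed, with $a,f(a)\notin\mathcal X$, and put $b=f^{-1}(a)$ and $c=f(a)$. Correcting $a$ gives
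$$\Delta\ge\gamma(w_a-w_b)\ln(c/a)+2Iqw_a-3\zeta q(w_a+w_b).$$
For small $\zeta$ this exceeds $\eta$ in each of two cases:

- $a$ is a *valley*, meaning that $b,c>a$;
- $|\ln(b/a)|$ and $|\ln(c/a)|$ are both at most $\sqrt{\zeta c_1}$.

So neither case occurs. There are therefore at most $2|\mathcal X|$ valleys, and the nontrivial cycles of $f$ split into at most $4|\mathcal X|$ monotone runs. Each run has $O(\ln m)$ steps of logarithmic size greater than $\sqrt{\zeta c_1}$. All but $2|\mathcal X|$ of the nonfixed letters are endpoints of such steps. This proves the claim.

*Step 4.* By Step 3, the entries of $Z(f)-Z(\mathrm{id})$ are at most $\Lambda w_1$ in absolute value. Lemma III.2(ii) then shows that $\mathcal X$ is empty. So $f$ has no valley, and $f=\mathrm{id}$. ∎

### C. Large noise does not persist

We prove a drift inequality for the noise and convert it into a bound on the Dirichlet form. The conversion is the Lyapunov function method of [9].

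**Lemma V.4.** *For every function $\varphi$ on permutations,*
$$\sum_{f\text{ not quiet}}\pi(f)\varphi(f)^2\le O(1)\,\mathcal E(\varphi)+o(1)\sum_f\pi(f)\varphi(f)^2 .$$

*Proof.* Fix $Q=2^iq_0\le2$. Put $\mu=\mu(Q)$, $\tau=m^{-\delta/4}Q$ and $\Omega_Q=\{f:q(f)\le Q\}$. Write $\hat z=(z-\tau)_+$.

*An auxiliary chain.* Partition $\mathcal A$ into intervals as follows. Letters up to $H\ln m$ are singletons. After that, a block starting at $d$ has $\lceil d/H\rceil$ letters, and a final incomplete block is joined to its predecessor. Every nonsingleton block $J$ has $|J|\ge\ln m$, and $|\ln(d/d')|\lesssim1/H$ for $d,d'\in J$. By rearrangement and (1), for every $f$,
$$\sum_J|J|^{-1/2}\sum_{d\in J}w_{f^{-1}(d)}\le\Lambda\mu.\tag{8}$$

For $d\ne d'$ in a block $J$, write $b=f^{-1}(d)$ and $b'=f^{-1}(d')$. Let $\alpha_{dd'}$ be the Metropolis acceptance probability for swapping these two images, or $0$ if the swap leaves $\Omega_Q$. Let $\mathcal G$ be the generator on $\Omega_Q$ that performs this swap at rate $\alpha_{dd'}/|J|$. It is reversible with respect to $\pi$, and its Dirichlet form is at most $\mathcal E/\ln m$. Directly from the definition of $Z$,
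$$\mathcal GZ=-Z+R,\qquad R=\sum_J\sum_{d\in J}w_bT^{b,J}-\sum_J\sum_{d\ne d'\in J}\frac{w_b(1-\alpha_{dd'})}{|J|}\big(T^{b,d'}-T^{b,d}\big),\tag{9}$$
where the last sum is over ordered pairs.

*The rejected weight.* We claim that
$$\sum_J\sum_{d\ne d'\in J}\frac{w_b(1-\alpha_{dd'})}{|J|}\lesssim\Lambda\mu+m^{-\delta}\|\hat z\|_2.\tag{10}$$
Pairs with $b=d'$ or $b'=d$ contribute at most $\Lambda\mu$, by (8). The other swaps create no fixed letter, so they stay in $\Omega_Q$. For them (2) gives
$$1-\alpha_{dd'}\le\min\big\{1,\,B(w_b+w_{b'})(C/H+3Q+\hat z_d+\hat z_{d'})\big\}+s_d+s_{d'},$$
where now $s_d=\min\{1,2IBQw_d\}\mathbf 1\{f(d)=d\}$.

The sequence $s$ and its block averages take values in $[0,1]$ and have sum at most $2IBQ^2$. Their contribution to (10) is thus at most twice the sum of the $\lceil2IBQ^2\rceil$ largest weights. If $h(Q)<m$, then $BQ^2=Q/w_{h(Q)}\lesssim h(Q)$ by (5). If $h(Q)=m$, then $\mu\asymp1$. In both cases the contribution is $O(\mu)$.

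In the remaining term, charge each pair to its heavier letter. At the cost of a factor $2$, this replaces $w_b+w_{b'}$ by $2w_b$. Put $t=\max\{H,h(Q)\}$. Letters $b\le t$ contribute $O(\mu)$. If $t<m$, then by (1) and Cauchy–Schwarz the letters $b>t$ contribute at most a constant times
$$Btw_t^2(1/H+Q)+Bw_t^2\sqrt t\,\|\hat z\|_2\ \lesssim\ \mu+(w_1/Q)\|\hat z\|_2 .$$
Here we used $Bw_t\le\min\{H,1/Q\}$ and $w_t\sqrt t\le w_1$. Together with (4), this proves (10).

Apply Lemma III.2(iii) to the two parts of $R$, using blocks for the first and singletons for the second. In both cases $\|\nu\|_2\lesssim\|w\|_2$, while (8) and (10) bound $\|\nu\|_1$. We obtain
$$\max_a|R_{ac}|\le\beta_c+\Lambda w_1,\qquad\|\beta\|_2\le\Lambda\big(\mu+m^{-\delta}\|\hat z\|_2\big).\tag{11}$$

*The Lyapunov function.* Let $p=2\lceil\ln m\rceil$, so that $\|v\|_p\le2\|v\|_\infty$ on $\mathbb R^{\mathcal A}$. For a vector $v$ put
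$$u=\|v\|_p,\qquad U=(\tau^p+u^p)^{1/p},\qquad\psi(v)=U^2-\tau^2,\qquad\chi(v)=u^pU^{2-p}.$$
Then $(\|v\|_\infty-\tau)_+^2\le\psi\le\chi$ and $\nabla\psi\cdot v=2\chi$. By Hölder's inequality,
$$|\nabla\psi\cdot D|\le2u^{p-1}U^{2-p}\|D\|_p,\qquad D^T(\nabla^2\psi)D\le2p(u/U)^{p-2}\|D\|_p^2 .$$
Treating $u\ge\tau/8$ and $u<\tau/8$ separately gives
$$|\nabla\psi\cdot D|\le4\|D\|_\infty\min\{\sqrt\chi,\ 8\chi/\tau+\tau m^{-2}\}.$$
In the same way, if $\|D\|_\infty\le\tau/(16p)$, then
$$\psi(v+D)-\psi(v)-\nabla\psi\cdot D\lesssim p\|D\|_\infty^2\,(\chi/\tau^2+m^{-2}).$$
Indeed, along the segment the ratio $u/U$ grows by a factor of at most $1+1/p$ in the first case, and stays below $1/4$ in the second.

Let $\Psi(f)=\sum_c\psi(Z_{\cdot c}(f))$, and write $\chi_c=\chi(Z_{\cdot c})$. A swap changes each entry of $Z$ by at most $\Lambda(w_b+w_{b'})$. The squares of these bounds, weighted by the rates, sum to at most $\Lambda w_1^2$. Since $\tau\ge m^{3\delta/4}w_1$, equations (9) and (11) give
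$$\mathcal G\Psi\le\sum_c\big(-(2-o(1))\chi_c+4\beta_c\sqrt{\chi_c}\big)+\tau^2\le-\tfrac32\Psi+16\|\beta\|_2^2+\tau^2 .$$
Now $\|\hat z\|_2^2\le\Psi$ and $\tau\lesssim\mu$. Hence $\mathcal G\Psi\le-\Psi+\Lambda\mu^2$.

Put $V=\Psi+m^{\delta/4}\mu^2$. On $\Omega_Q$,
$$-\frac{\mathcal GV}{V}\ge\frac12\mathbf 1\{Q(f)=Q,\ f\text{ not quiet}\}-\Lambda m^{-\delta/4}.$$
Across any edge, $(\varphi^2/V-\varphi'^2/V')(V-V')\le(\varphi-\varphi')^2$. Summing over the edges of $\mathcal G$ gives
$$\sum_{\Omega_Q}\pi\varphi^2\,(-\mathcal GV/V)\le\mathcal E(\varphi)/\ln m .$$
The lemma follows by summing over the $O(\ln m)$ values of $Q$. ∎

### D. Fast mixing

**Theorem V.5.** *Under (3), w.h.p. $\pi(\mathrm{id})=1-O(1/m)$, the relaxation time is $\Theta(m^2)$, and $t_{mix}=O(m^2\theta n)$. From every start, the chain visits the true key within $O(m^2\theta n)$ steps with probability at least $1-\exp(-\theta n)$.*

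*Proof.* Let $\varphi(\mathrm{id})=0$. For each quiet $f\ne\mathrm{id}$, take the neighbor $f'$ given by Lemma V.3. (Neighbors of polynomially larger probability are used in a similar way in [10].) Then
$$\pi(f)\varphi(f)^2\le2\pi(f)\big(\varphi(f)-\varphi(f')\big)^2+2m^{-3}\pi(f')\varphi(f')^2 .$$
Each edge is used at most once, and each $f'$ at most $m^2$ times. Summing and adding Lemma V.4 gives
$$\sum_f\pi(f)\varphi(f)^2\lesssim\mathcal E(\varphi).\tag{12}$$

By (2) and Lemma III.2(ii), every swap from $\mathrm{id}$ has $\Delta\le-2Iw_m\le-\eta$. Taking $\varphi=\mathbf 1\{f\ne\mathrm{id}\}$ in (12) gives $1-\pi(\mathrm{id})\lesssim m^2\cdot m^{-3}$.

Applying (12) to $\varphi-\varphi(\mathrm{id})$ shows that the spectral gap is $\Omega(m^{-2})$. Conversely, every other state moves to $\mathrm{id}$ with probability $O(m^{-2})$. The same indicator function therefore shows that the gap is $O(m^{-2})$.

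The chain killed at $\mathrm{id}$ has a self-adjoint transition matrix with nonnegative entries, so its norm equals its top eigenvalue. By (12), this is $1-\Omega(m^{-2})$. The probability of avoiding $\mathrm{id}$ for $t$ steps from $f$ is therefore at most $\pi(f)^{-1/2}\exp(-\Omega(t/m^2))$.

By Lemma III.1 and rearrangement,
$$\max L-\min L\lesssim n\sum_bw_b\big(1+\ln(m/b)\big)\lesssim n .$$
Hence $\ln(1/\pi(f))\le\ln m!+O(B)=O(B)$, which gives the hitting bound. Finally, by stationarity, a chain started at $\mathrm{id}$ is elsewhere at any given time with probability at most $(1-\pi(\mathrm{id}))/\pi(\mathrm{id})$. The mixing bound follows. ∎

## VI. Presence of Local Maxima

In this section we assume that
$$a_0\ge(\ln m)^2,\qquad\xi_{ab}=1+\kappa x_{ab},\tag{13}$$
where $0<\kappa<1$ and the $x_{ab}$ are independent fair signs. Then $\ell_{ab}=\kappa'x_{ab}$ with $\kappa'=\operatorname{artanh}\kappa$. Theorem V.5 applies to this model too.

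The constant $\varepsilon$ of Section V is no longer needed, and we now set
$$\vartheta=\frac{1-\gamma}4,\qquad\varepsilon=\frac{\vartheta^2}{1000}.$$
For a threshold $m_1\asymp w_1^{\varepsilon-1}$, call the letters up to $m_1$ the *head* and the others the *tail*. Put $\delta_1=m_1^{-1/2-\varepsilon}$, so that $\delta_1^2=o(\rho)$ and $\rho=o(\delta_1)$. For a permutation $f$ define
$$G(a,c)=\sum_ew_ex_{ae}x_{cf(e)}+\sum_ew_ex_{ea}x_{f(e)c}.$$
This measures how well the bigrams of letter $a$ fit the image $c$.

**Lemma VI.1.** *There is a random permutation $f$ without fixed letters, independent of the text given the language, with the following properties w.h.p., uniformly in the letters.*

*(a) $|\ln(f(a)/a)|\lesssim\delta_1+1/a$, and $f$ maps the tail to itself.*

*(b) For tail letters $a,c$, both sums in $G(a,c)$ are $O(\rho)$. For distinct tail letters $a,b$ with $|\ln(a/b)|\le w_1^{1/3}$,*
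$$G(a,f(a))+G(b,f(b))-G(a,f(b))-G(b,f(a))\gtrsim\rho .$$

*(c) For a head letter $a$ and any $b\ne a$, we have $G(a,f(a))>0$ and*
$$a^{-2}+\rho+|G(a,f(b))|+|G(b,f(a))|=o\big(G(a,f(a))\big).$$

*Moreover, there are two such permutations that differ on the head.*

*Proof.* See Appendix D. ∎

**Theorem VI.2.** *Under (13), w.h.p. there is a permutation that decodes every letter wrongly and from which every swap lowers $L$ by at least $nm^{\gamma-2}/\Lambda$. Moreover, for every $\theta>0$,*
$$t_{mix}\ge\tfrac14\exp\big(\theta nm^{\gamma-2}/\Lambda\big).$$

*Proof.* Take $f$ from Lemma VI.1, and consider swapping $c=f(a)$ with $d=f(b)$, where $a<b$. We need a sharper form of (2). Put
$$\Gamma(d)=\sum_ew_ex_{df(e)}+\sum_ew_ex_{f(e)d}.$$
By (a), replacing $w_e$ by $w_{f(e)}$ changes each sum by $O(\delta_1)$. The resulting sums are $O(\rho)$ by Hoeffding's inequality. So both sums in $\Gamma(d)$ are $O(\delta_1)$.

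Let $D(e,e')=x_{f'(e)f'(e')}-x_{f(e)f(e')}$, which vanishes unless $e$ or $e'$ belongs to $\{a,b\}$. Apply Freedman's inequality (Appendix A) given the language and $f$. The predictable variance is $O(nw_a)$, so w.h.p., for all swaps,
$$\frac1n\sum_{e,e'}N_{ee'}D(e,e')=\sum_{e,e'}y_ew_ew_{e'}(1+\kappa x_{ee'})D(e,e')+o(\rho w_a).$$

We now replace each $y_e$ by $1$, using Lemma III.1.

- Terms with both $e,e'\in\{a,b\}$ total $O(w_a^2)=o(\rho w_a)$.
- In terms with only $e'\in\{a,b\}$, the replacement costs $O(w_a\sum_ew_e|y_e-1|)=o(\rho w_a)$.
- In terms with only $e\in\{a,b\}$, it costs $O(\rho w_a)$. If $a$ is in the tail, it costs $o(\rho w_a)$, because the sums over $e'$ are $o(1)$ by (b) and the bound on $\Gamma$.

Consequently
$$\begin{aligned}\Delta={}&\frac{N_a-N_b}n\Big(\gamma\ln\frac cd+\ln\frac{r_c}{r_d}\Big)+\kappa'(w_a-w_b)\big(\Gamma(d)-\Gamma(c)\big)\\&+\kappa\kappa'\Big(w_a\big[G(a,d)-G(a,c)\big]+w_b\big[G(b,c)-G(b,d)\big]\Big)+E,\end{aligned}\tag{14}$$
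where $E=O(\rho w_a)$ always, and $E=o(\rho w_a)$ if $a$ is in the tail.

Put $t=\min\{1,\ln(b/a)\}$. We have $w_a-w_b\asymp tw_a$ and $(N_a-N_b)/n=w_a-w_b+O(\rho w_a)$. By (a), $\ln(c/d)=-\ln(b/a)+O(\delta_1+1/a)$. Completing the square, the first line of (14) is at most
$$w_a\big(-\Omega(t^2)+O(\delta_1^2+a^{-2})\big).$$
There are three cases.

- If $a$ is in the head, then $G(b,d)\ge-O(\rho)$ by (b) and (c). By (c), the term $-\kappa\kappa'w_aG(a,c)$ dominates all positive terms.
- If $a$ is in the tail and $t>w_1^{1/3}$, the term $-\Omega(t^2w_a)$ dominates, since the others are $O(\rho w_a)$.
- If $a$ is in the tail and $t\le w_1^{1/3}$, then $w_b=(1+o(1))w_a$. By (b), the second line of (14) is $-\Omega(\rho w_a)$, while the first is at most $o(\rho w_a)$.

In every case $-\Delta\gtrsim\rho w_m\ge m^{\gamma-2}/\Lambda$.

The mixing bound is the single-state bottleneck argument used in [7]. One of the two permutations in Lemma VI.1 has stationary probability at most $1/2$. The chain leaves it with probability at most $\exp(-\theta nm^{\gamma-2}/\Lambda)$ per step. It cannot have mixed before it has left with probability at least $1/4$. ∎

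## VII. Choice of Temperature

For any fixed $\varepsilon>0$, the results combine as follows. The last row assumes (13).

| Inverse temperature | Behavior w.h.p. |
|---|---|
| $\theta n\le c_0m\ln m$ | The key has stationary probability at most $\exp(-m^{1/3})$. |
| $C_0m\ln m\le\theta n\le m^{2-\gamma-\varepsilon}$ | The key has stationary probability $1-o(1)$, and the relaxation time is $\Theta(m^2)$. |
| $\theta n\ge m^{2-\gamma+\varepsilon}$ | The mixing time is at least $\exp(m^{\varepsilon-o(1)})$. |

The choice $\theta=C_0m\ln m/n$ finds the key in $O(m^3\ln m)$ steps for every $n\ge m^2$. The choice $\theta=1$, which samples the posterior, always falls in the last row, and its worst-case mixing time grows exponentially with $n$. For a given alphabet, the temperature should therefore be proportional to the length of the ciphertext.

## VIII. Appendix

### A. Proving Lemma III.1

We use Freedman's inequality [11]. For a martingale started at zero with increments bounded by $C$, the probability that its absolute value reaches $x$ while its predictable variance is at most $v$ is at most $2\exp(-x^2/(2v+2Cx))$.

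By Hoeffding's inequality, w.h.p. all $r_a$ and all $r'_b=\sum_aw_a\xi_{ab}$ are $1+O(\rho)$. The number of visits to $b$ has compensator $\sum_aN_aM(a,b)$ and predictable variance $O(nw_b)$. Since $nw_b\gtrsim m$, w.h.p.
$$y_br_b=\sum_aw_ay_a\xi_{ab}+O\big(\sqrt{\ln m/m}\big)\quad\text{for all }b.$$

Since $\sum_aw_ay_ar_a=1$, the $y_b$ are bounded, and $v=y-1$ satisfies $|\sum_aw_av_a|\lesssim\bar r:=\sum_aw_a|r_a-1|$. Thus
$$r_b|v_b|\le\sum_aw_a|v_a|(\xi_{ab}-1/K)+|r'_b-r_b|+O\big(\bar r+\sqrt{\ln m/m}\big).$$
The first term on the right contracts by the factor $1-1/K+o(1)$, both in the maximum norm and in $\ell^1(w)$. This gives $\|v\|_\infty\lesssim\rho$ and
$$\sum_bw_b|v_b|\lesssim\sum_bw_b\big(|r'_b-1|+|r_b-1|\big)+\sqrt{\ln m/m}.$$
The right side has expectation $O(\|w\|_2)$. By Markov's inequality it is $o(\rho)$ w.h.p. ∎

### B. Proving Lemma III.2

*Independent counts.* Take independent unit-rate Poisson processes $P_{ab}$. Run a continuous-time chain that jumps from $a$ to $b$, allowing $b=a$, at the points of $P_{ab}(w_b\xi_{ab}t)$, where $t$ is the time spent so far at $a$. Its jump chain is the plaintext. So $N_{ab}=P_{ab}(w_b\xi_{ab}t_a)$, where $t_a$ is the time spent at $a$ up to the $n$-th jump.

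The process $\sum_bP_{ab}(w_b\xi_{ab}t)$ has rate $r_a$. By Lemma III.1 and Poisson tail bounds, w.h.p. each $t_a$ lies between the deterministic times $nw_a(1\pm C\rho)$, for a large constant $C$. Put
$$N^\circ_{ab}=P_{ab}(nw_aw_b\xi_{ab}).$$
Then $|N_{ab}-N^\circ_{ab}|$ is at most the increment of the process between those two times. Given the language, these increments are independent Poisson variables with means $O(\rho nw_aw_b)$. Hence w.h.p.
$$\sum_b\big(|N_{ab}-N^\circ_{ab}|+|N_{ba}-N^\circ_{ba}|\big)\lesssim\rho nw_a\quad\text{for all }a.\tag{15}$$

Let $\omega_{ab}=\min\{(\ln m)^2,\,N^\circ_{ab}/(nw_aw_b)\}$. Since $nw_aw_b\gtrsim1$, w.h.p. no entry is truncated. The pairs $(\xi_{ab},\omega_{ab})$ are independent, and $\mathbb E[\omega_{ab}\ell_{ab}]=I+O(m^{-10})$. Define
$$T^{b,d}_{ac}=\omega_{ab}\ell_{cd}+\omega_{ba}\ell_{dc}-2I\,\mathbf 1\{a=c,\ b=d\}.$$

*Part (i).* Write $\ln M(c,d)=\ln w_d-\ln r_c+\ell_{cd}+\text{const}$. By Lemma III.1, the first two parts contribute the frequency term of (2), up to an error $\Lambda w_1(w_a+w_b)$.

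In the third part, replace $N_{ee'}/n$ by $w_ew_{e'}\omega_{ee'}$. By (15) the error has the same bound, as do the terms with both indices in $\{a,b\}$. What remains is
$$w_a[Y(a,d)-Y(a,c)]+w_b[Y(b,c)-Y(b,d)],$$
where
$$Y(a,c)=\sum_ew_e\big(\omega_{ae}\ell_{cf(e)}+\omega_{ea}\ell_{f(e)c}\big)=Z_{ac}(f)+2Iq(f)\mathbf 1\{a=c\}.$$
This gives (2).

*Part (ii).* The sum $\sum_bw_b(\omega_{ab}\ell_{cb}-I\mathbf 1\{a=c\})$ has independent terms, bounded by $\Lambda w_b$ and with negligible means. Apply Hoeffding's inequality to it and to its transposed version.

*Part (iii).* Fix a set $S$ of $s$ columns, a set $\mathcal D$ of $t$ blocks, letters $a(c)$ and $b(J)$, and signs $\epsilon_c,\epsilon'_J$. We claim that, except with probability $m^{-10(s+t)}$,
$$\Big|\sum_{c\in S}\sum_{J\in\mathcal D}\epsilon_c\epsilon'_J|J|^{1/2}\,T^{b(J),J}_{a(c),c}\Big|\le\Lambda\sqrt{st(s+t)}.\tag{16}$$

Consider the terms $\omega_{a(c)b(J)}\ell_{cd}-I\mathbf 1\{a(c)=c,\,b(J)=d\}$, indexed by the pairs $(c,d)$ with $d\in J$. The transposed terms are handled in the same way. Draw an arrow from $(c,d)$ to $(a(c),b(J))$. Each index has one outgoing arrow, so after deleting loops the graph is 3-colorable.

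For one color class, condition on all pairs $(\xi,\omega)$ outside that class. The terms of the class are then independent, with negligible means. The squares of the coefficients $|J|^{-1/2}$ sum to at most $st$, so Hoeffding's inequality gives (16). There are at most $(2m^2)^{s+t}$ choices of the data. Hence w.h.p. (16) holds for all of them.

Now fix $S$, $a(\cdot)$ and $\epsilon$. For given $\nu$, the sum $\sum_{c\in S}\epsilon_cR_{a(c)c}$ is largest when each block puts all its coefficient on a single letter. Write $\nu=\int_0^\infty\mathbf 1\{\nu>u\}\,du$ and apply (16) to each level set. Since $\int_0^\infty|\{\nu>u\}|^{1/2}du\le\Lambda\|\nu\|_2$, we get
$$\sum_{c\in S}\max_a|R_{ac}|\le\Lambda\big(\sqrt s\,\|\nu\|_1+s\|\nu\|_2\big).$$
So the $s$-th largest column maximum is at most $\Lambda(\|\nu\|_1/\sqrt s+\|\nu\|_2)$. Let the first term be the corresponding entry of $\beta$. ∎

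### C. Proving Lemma V.1

For real $k\ge1$ let $\phi(k)=k^2\mu(w_1k^{1-\gamma}/2)$. By (3), $H\lesssim m^{2/3}$ and $h(w_1)\lesssim m^{1-\varepsilon/\gamma}$, so $\phi(1)\le m^{-\Omega(1)}$. Also $\phi(k)\le k^3\phi(1)$. Hence the solution $k_*$ of $\phi(k_*)=1$ is at least $m^{\Omega(1)}$. Since $H\ge m^{\gamma/(1+\gamma)}$ for large $m$,
$$k_*\le(w_1H^{1-\gamma})^{-1/2}\lesssim m^{(1-\gamma)/(2+2\gamma)}=o(m^{1/6}).$$

Put $h_*=h(w_1k_*^{1-\gamma}/2)$. We claim that
$$(H/k_*)^{2-2\gamma}\le m^{-\Omega(1)}h_*.\tag{17}$$
This is clear if $h_*\ge H$. Otherwise write $H=m^x$, so that $k_*\asymp m^y$ with $y=(1-\gamma)(1-x)/2$. Then $\big(h_*(k_*/H)^{2-2\gamma}\big)^\gamma$ has the order of $m$ raised to the power
$$(1+\gamma)x-(1-\gamma)+(1-\gamma)y-2\gamma(1-\gamma)(x-y).$$
The derivative of this exponent in $x$ is
$$1+\gamma-2\gamma(1-\gamma)-(1-\gamma)^2(1+2\gamma)/2>0 .$$
At $x=\gamma/(1+\gamma)$ the exponent equals
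$$\frac{(2\gamma-1)(3\gamma^2+1)}{2(1+\gamma)}>0 .$$
This proves (17).

Take $k=\lfloor k_*m^{-\delta'}\rfloor$, with $\delta'>0$ so small that $k\ge m^{\Omega(1)}$ and (17) remains true with $k$ in place of $k_*$. Then (4) holds for small $\delta$.

If $h(Q)<H$, the first part of (5) follows from (17), because $Q^2h(Q)$ is increasing. If $h(Q)\ge H$, it follows from $\mu(Q)^2\le w_1^2h(Q)$ and (4). Finally, $h(Q)\gtrsim mQ^{1/\gamma}$, so $w_1h(Q)^{1-\gamma}\gtrsim Q^{(1-\gamma)/\gamma}\gtrsim Q$. ∎

### D. Proving Lemma VI.1

*Step 1: Layout.* Working down from $m$, cut the alphabet into intervals called *cells*. A cell with least letter $j$ has $3g$ letters, where $g\asymp j^{1/2-\varepsilon}$. Stop at $m_1\asymp w_1^{\varepsilon-1}$. Every cell has weight $O(w_1)$. Divide each cell into three thirds. The permutation $f$ will map each third onto the next, cyclically.

Cut the head into intervals of three letters, allowing four or five in the last one. Let $f$ act on each interval as a cyclic shift. The two directions of the shift give the two permutations in the lemma. Property (a) is now clear.

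Let the *core* consist of the head cycles up to $m_0\asymp a_0\ln m$. Put $W_a=1$ for core letters. To each other head cycle, containing a letter $a$, assign cells of total weight
$$W_a\asymp a^{-3/2}+1/m_1,$$
using each cell at most once. This is possible with a small implied constant, because $w_1\le m^{-\Omega(1)}/m_1$.

For a cell, let $\mathcal R$ be the core together with its assigned cycle, if any. For letters $b,d$ of the cell put
$$u_b=(x_{ab},x_{ba})_{a\in\mathcal R},\qquad v_d=(x_{f(a)d},x_{df(a)})_{a\in\mathcal R}.$$
Call the signs occurring in these vectors *exposed*. The construction of $f$ will use no other signs.

*Step 2: Conflicts are rare.* Let $\sigma^2=2\sum_{a\text{ core}}w_a^2\asymp\|w\|_2^2$. For tail letters $b,d$ put
$$s(b,d)=\sigma^{-1}\sum_{a\text{ core}}w_a\big(x_{ab}x_{f(a)d}+x_{ba}x_{df(a)}\big).$$
For a fixed number of distinct ordered pairs $(b_i,d_i)$, bounded $t_i\ge0$, and $m_1\le j\le m$,
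$$\mathbb P\big(s(b_i,d_i)\ge t_i\sqrt{\ln j}\text{ for all }i\big)\le j^{-\sum_it_i^2/2+o(1)}.\tag{18}$$

To see this, write $\sqrt{\ln j}\sum_it_is(b_i,d_i)$ as a sum of independent centered terms, one for each core cycle. Each term is $o(1)$, since $w_a/\sigma\lesssim1/\ln m$ by (13). The head has no cycle of length one or two, so all the monomials are distinct, and the variance is $\sum_it_i^2\ln j$. The exponential moment is therefore $j^{\sum_it_i^2/2+o(1)}$. Markov's inequality gives (18).

Call $(b,d)$ an *edge* if $d$ lies in the third following that of $b$, and $s(b,d)\ge(1-4\varepsilon)\sqrt{\ln j}$. Here $j$ is the least letter of their cell. Two edges $(b,d)$ and $(b',d')$, with $b\ne b'$ and $d\ne d'$, *conflict* if
$$|\ln(b/b')|\le w_1^{1/3}\quad\text{and}\quad s(b,d')+s(b',d)\ge(2-9\varepsilon)\sqrt{\ln j}.$$
In this condition $j$ is the smaller of the values for the two cells, which agree up to a factor $1+o(1)$. We show that w.h.p. each letter lies on only $O(1)$ edges that take part in a conflict.

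A letter of order $j$ has at most $j^{1-\vartheta}$ letters within logarithmic distance $2w_1^{1/3}$. By (18) and a union bound, w.h.p. all such nearby pairs have $s\le(2-\vartheta/4)\sqrt{\ln j}$. On this event, every conflict satisfies
$$s(b,d')\ge t_1\sqrt{\ln j},\qquad s(b',d)\ge t_2\sqrt{\ln j}$$
for some multiples $t_1,t_2\in[\vartheta/5,2]$ of $\varepsilon$ with $t_1+t_2\ge2-12\varepsilon$.

Fix a large integer $r$. Suppose that a letter $b$ has sufficiently many conflicting edges $(b,d)$. By pigeonholing and the sunflower lemma [12], there are $r$ conflicts $(b,d,b',d')$ with the same $t_1,t_2$ and the following structure. Each coordinate is either common to all the conflicts, or holds a letter private to its own conflict. The coordinate $d$ is private.

Fix the common letters, in at most $m^3$ ways. For each conflict, multiply the number of choices of its private letters by the factors in (18) for pairs involving them.

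- Suppose that $d,b',d'$ are three distinct private letters. There are at most $j^{2-\vartheta}$ choices. The two edges and the two cross pairs contribute $j^{-2+20\varepsilon}$. The product is $j^{20\varepsilon-\vartheta}$.
- Otherwise there are one or two private letters. Each has at most $j^{1/2}$ choices and its own edge, which contributes $j^{-1/2+4\varepsilon}$. The pair $(b',d)$ contributes $j^{-\vartheta^2/50}$. The product is at most $j^{8\varepsilon-\vartheta^2/50}$.

Both products are at most $j^{-12\varepsilon}$, and all the pairs used are distinct. The expected number of such configurations is at most $m^3m_1^{-12\varepsilon r+o(1)}$, which tends to zero for large $r$. The argument for a fixed image $d$ is symmetric.

*Step 3: Weights on the edges.* Fix two consecutive thirds of a cell. Their vectors $u_b$ and $v_d$ are independent and uniform. Put $\lambda=(1-3\varepsilon)\sqrt{\ln j}$, and give both coordinates belonging to $a\in\mathcal R$ the bias
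$$\alpha_a=\lambda\max\{w_a,w_{m_0}\}/\sigma=o(1).$$
Define $\Phi(u,v)=\prod_i(1+\alpha_iu_iv_i)$.

Under the density $\Phi$, the products $u_iv_i$ are independent with means $\alpha_i$. Thus $s$ has mean $\lambda$, and $\ln\Phi$ has mean $(1/2+o(1))\lambda^2$. By Hoeffding's inequality, the event
$$s\ge(1-4\varepsilon)\sqrt{\ln j},\qquad\Phi\le j^{1/2-2\varepsilon}$$
has probability $1-m^{-\Omega(1)}$ under this density. Let $\tilde\Phi$ be $\Phi$ times the indicator of this event, and put
$$A_{bd}=\tilde\Phi(u_b,v_d)/g.$$
The matrix $A$ is supported on edges and has entries $O(j^{-\varepsilon})$. Note that $\tilde\Phi$ depends only on the products $u_iv_i$. By Bernstein's inequality, all row and column sums of $A$ are therefore $1\pm m^{-\Omega(1)}$, except with probability $\exp(-m^{\Omega(1)})$.

With the same type of exceptional probability,
$$\|A-\mathbf 1\mathbf 1^T/g\|\le1/8.\tag{19}$$
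We use the matrix Chernoff bound [13]. If independent positive semidefinite $N\times N$ matrices have norm at most $R$, and the mean of their sum has norm at most $\mu$, then for $t\ge3\mu$ their sum has norm at least $t$ with probability at most $N(3\mu/t)^{t/R}$.

On $L^2$ of the uniform measure, the kernel $\tilde\Phi-1$ has operator norm at most $\max_i\alpha_i+m^{-\Omega(1)}=o(1)$. Put $k_d=\tilde\Phi(\cdot,v_d)-1$. The operators $k_d\otimes k_d/g$ have norm $O(j^{-\varepsilon})$, and the dimension is at most $\exp(\Lambda)$. So their sum has norm at most $10^{-3}$.

Now condition on the $v_d$. The rows of $A-\mathbf 1\mathbf 1^T/g$ are independent. The expected sum of their outer products is the Gram matrix $(\langle k_d,k_{d'}\rangle/g)$, whose norm is also at most $10^{-3}$. A row has squared norm $O(j^{-\varepsilon})$ whenever the corresponding row sum of $A$ is at most $2$. A second application of the bound, with rows violating this condition replaced by zero, proves (19).

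*Step 4: Choosing $f$.* Obtain $A'$ from $A$ by setting to zero every edge that takes part in a conflict. By Steps 2 and 3, the row and column sums of both matrices lie in $[1-\eta,1+\eta]$ for some $\eta=m^{-\Omega(1)}$.

By the max-flow min-cut theorem, $(1+8\eta)A'$ dominates a doubly stochastic matrix $P$ provided that
$$(1+8\eta)A'(S,T)\ge|S|+|T|-g$$
for all sets $S$ of rows and $T$ of columns. Here $A'(S,T)$ is the sum of the entries in $S\times T$.

By symmetry we may assume $|S|\le|T|$ and $|S|+|T|>g$. Then $|T^c|\le\min\{|S|,g/2\}$. By (19), $A(S,T^c)\le5|S|/8$, so $A'(S,T)\ge|S|/4$. The row and column sums now give
$$A'(S,T)\ge|S|-|T^c|-2\eta|S|\ge|S|+|T|-g-8\eta A'(S,T),$$
as required. Comparing total sums also gives $\sum_{b,d}|P_{bd}-A_{bd}|\lesssim\eta g$.

By Birkhoff's theorem, $P$ is the mean of a random permutation matrix. Choose $f$ between the two thirds according to this law, independently for all pairs of thirds. Every tail pair $(b,f(b))$ is then an edge, and no two of these edges conflict.

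*Step 5: The sums $G$.* Condition on $f$ and the exposed signs. In $G(a,c)$, each term containing an unexposed sign is centered, because $f$ has no fixed letter. Each sign occurs in $O(1)$ terms, so these terms split into $O(1)$ independent families. By Hoeffding's inequality, w.h.p. their total is at most a constant times $(\ln m\sum w_e^2)^{1/2}$, where the sum is over the indices $e$ involved.

If $a$ and $c$ are in the tail, the core terms give $\sigma s(a,c)$, and only $O(1)$ other terms are fully exposed. Since $\sum_{e>m_0}w_e^2=o(\sigma^2)$,
$$G(a,c)=\sigma s(a,c)+o(\rho).$$
Both halves of $\sigma s(a,c)$ are $O(\rho)$ by Hoeffding's inequality. The absence of conflicts leaves a margin of $(\varepsilon-o(1))\sigma\sqrt{\ln j}\gtrsim\rho$. This proves (b).

If exactly one of $a,c$ is in the head, at most $\Lambda$ terms are fully exposed. Hence $|G(a,c)|\le\Lambda w_1$.

If both are in the head, the fully exposed terms come from the cells with $a,c\in\mathcal R$. These cells have total weight $O(W)$, where $W=\min\{W_a,W_c\}$. Each has weight $O(w_1)\le m^{-\Omega(1)}W$. We make four replacements in the sum over these cells.

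1. Replace $w_e$ by $w_j$, where $j$ is the least letter of its cell.
2. Replace the random bijections by their means $P$.
3. Replace $P$ by $A$.
4. Replace each cell's sum by its expectation.

W.h.p. each replacement costs at most $m^{-\Omega(1)}W$. For the first and third this follows from the cell widths and Step 4. For the second and fourth it follows from Hoeffding's inequality over independent cells. In the fourth we truncate on the negligible event that a row sum of $A$ exceeds $2$.

Under $\Phi$, the mean of $u_iv_{i'}$ is $\alpha_i\mathbf 1\{i=i'\}$. Hence
$$|G(a,c)|\le m^{-\Omega(1)}\min\{W_a,W_c\}\quad(c\ne f(a)),\qquad G(a,f(a))\gtrsim W_a\frac{w_{m_0}\sqrt{\ln m}}\sigma\asymp\frac{W_a(\ln m)^{1-\gamma}}{\sqrt{m_0}}.$$
Finally, $W_a/\sqrt{m_0}\gtrsim a^{-2}$ and $W_a\ge m^{\Omega(1)}w_1$ for every head letter, while $m_0\le\Lambda$. This proves (c). ∎
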